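# The comparison of Enflo and Rademacher type to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p\le2$ and $q=p/(p-1)$. We show that the supremum of the Enflo type $p$ constant, over Banach spaces with Rademacher type $p$ constant at most $t$, is $pt-(c_p+o(1))t^{1-q}$ as $t\to\infty$, with an explicit $c_p>0$. For $p=2$ it is $2t-(0.6973\ldots+o(1))/t$. Previously only the leading term was known. We also show that no Banach space attains the optimal ratio $p$. The asymptotically extremal spaces are finite-dimensional and are constructed directly.

## 1. Introduction

Throughout, $1<p\le2$ and $q=p/(p-1)$. The cube $\Omega_n=\{-1,1\}^n$ carries the uniform probability measure, and $s_1,s_2,\dots$ are independent uniform signs. For $f:\Omega_n\to X$ put
$$D_jf(x)=\tfrac12\big(f(x)-f(x^j)\big),\qquad H_p(f)=\Big(\sum_j\|D_jf\|_{L_p(X)}^p\Big)^{1/p},$$
where $x^j$ is $x$ with coordinate $j$ flipped. The Rademacher type constant $T_p^R(X)$, the Enflo type constant $T_p^E(X)$ and the Poincaré constant $P_p(X)$ are the least constants in
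$$\Big\|\sum_j s_jv_j\Big\|_{L_p(X)}\le T_p^R(X)\Big(\sum_j\|v_j\|^p\Big)^{1/p},$$
$$\Big\|\frac{f(x)-f(-x)}2\Big\|_{L_p(X)}\le T_p^E(X)H_p(f),\qquad \|f-\mathbb Ef\|_{L_p(X)}\le P_p(X)H_p(f).$$
Clearly $T_p^R\le T_p^E\le P_p$. The best possible comparison of the two type constants is described by
$$\mathcal E_p(t)=\sup\{T_p^E(X):T_p^R(X)\le t\},\qquad t\ge1 .$$

**Previous results.** Ivanisvili, van Handel and Volberg [4] solved Enflo's problem by proving $T_p^E\le(\pi/\sqrt2)T_p^R$. Areshidze [1] proved $P_p\le pT_p^R$ and asked whether the factor $p$ is optimal for Enflo type. Fang and Liu [3] proved that it is: $\sup_XT_p^E(X)/T_p^R(X)=p$. Their proof is by contradiction, through de la Salle's bipolar theorem, and does not exhibit the spaces. The results of [1, 3] give
$$pt-o(t)\le\mathcal E_p(t)\le pt .$$
To my knowledge these are the best previous bounds.

**New results.** We improve both bounds until they match at the next order. Put $\kappa=2^{1-q}$ and
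$$\nu(\theta)=\begin{cases}\theta,&0\le\theta\le1-\kappa,\\[2pt] 1-(1-\kappa)\dfrac{1-\theta}{\theta},&1-\kappa\le\theta\le1,\end{cases}\qquad\quad c_p=\frac1q\int_0^1\frac{\nu(\theta)}{(1-\theta)^{1/q}}\,d\theta .$$

**Theorem 1.** *Over either scalar field,*
$$\mathcal E_p(t)=pt-c_p\,t^{1-q}+o(t^{1-q})\qquad(t\to\infty).$$
*The same holds if the supremum is restricted to finite-dimensional spaces, or if $T_p^E$ is replaced by $P_p$. In particular,*
$$\mathcal E_2(t)=2t-\Big(\frac{2+\sqrt2}3-\frac{\log(1+\sqrt2)}2\Big)\frac1t+o\Big(\frac1t\Big).$$

**Theorem 2.** *If $X\ne\{0\}$ and $t=T_p^R(X)<\infty$, then*
$$T_p^E(X)\le P_p(X)\le p\Big(\int_0^1\frac{dy}{(t^q-y^q)^{1/q}}\Big)^{-1}<pt .$$
*Thus the ratio $p$ is never attained. For $p=2$ the bound reads $T_2^E(X)\le2/\arcsin\big(1/T_2^R(X)\big)$.*

**Corollary 3.** *As $\epsilon\downarrow0$,*
$$\inf\{T_p^R(X):T_p^E(X)/T_p^R(X)\ge p-\epsilon\}=(1+o(1))\,(c_p/\epsilon)^{1/q}.$$

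Indeed, the infimum tends to infinity by Theorem 2, and Theorem 1 then gives both inequalities.

**Method and credit.** The upper bound uses random revealing of coordinates, as in [1]. We apply it to a norming functional and exploit the conditional mean of that functional, which produces $\nu$.

For the lower bound we take three ideas from [3]: radial cube maps, the truncation and singular value argument in Step 1 of Lemma 8, and a complexification. The new ingredients are an explicit norm and a rigidity statement that locates all near-maximizers of a random sum of edges.

## 2. Preliminaries

Products of vectors in $\mathbb R^n$ are coordinatewise. Functions on $\Omega_n$ are extended multilinearly to $[-1,1]^n$. Let $\Delta_n=\{-1,0,1\}^n$, and let $|d|$ be the fraction of nonzero coordinates of $d\in\Delta_n$. A *random completion* $\zeta$ of $d$ replaces its zeros by independent uniform signs. Thus $v(d)=\mathbb Ev(\zeta)$.

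We use the scalar inequality $\|\sum s_\ell a_\ell\|_p\le\|a\|_{\ell_2}\le\|a\|_{\ell_p}$. We also use the bounded differences inequality: for any seminorm, $R=\|\sum s_\ell v_\ell\|$ satisfies
$$\mathbb P(|R-\mathbb ER|>y)\le2\exp\Big(-y^2\Big/\,2\sum\|v_\ell\|^2\Big).\tag{1}$$
In particular, the maximal modulus of $N$ scalar Rademacher sums of variance at most $\sigma^2$ has mean at most $C\sigma\sqrt{\log 2N}$.

Type $p$ constants do not increase under $\ell_p$-sums, subspaces and quotients. For $r,N\ge2$,
$$T_p^R(L_r)\le2r^{1/q},\qquad T_p^R(\ell_\infty^N)\le C(\log N)^{1/q}.\tag{2}$$
To see this, let $\|a\|_{\ell_p}=1$. The coefficients with $|a_\ell|>r^{-1/p}$ have $\ell_1$-norm at most $r^{1/q}$. The others have $\ell_2$-norm at most $r^{1/q-1/2}$. Khintchine's inequality gives $\|\sum s_\ell a_\ell\|_r\le2r^{1/q}$. Applying this pointwise and using Minkowski's inequality proves the first bound. For the second, take $r=2\log_2N$.

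For $0\le w\le\theta\le1$ define
$$J(\theta,w)=\theta-w+\kappa\min\{w,1-\theta\}.$$

**Lemma 4.** *We have $J(\theta,w)\le\nu(\theta)(1-w)$. Equality holds at $w=0$ if $\theta\le1-\kappa$, and at $w=1-\theta$ otherwise.*

*Proof.* The case $w=1$ is trivial. Otherwise
$$\frac{J(\theta,w)}{1-w}=1-\frac{1-\theta-\kappa\min\{w,1-\theta\}}{1-w}.$$
This is nonincreasing for $w\ge1-\theta$. For $w<1-\theta$ its derivative has the sign of $\theta-(1-\kappa)$. If $\theta>1-\kappa$, then $1-\theta\le\theta$ because $\kappa\le1/2$, so $w=1-\theta$ is admissible. ∎

## 3. The upper bounds

We may regard $X$ as a real space. Let $T_p^R(X)\le t$ and $\tau=t^q$. Take $f:\Omega_n\to X$ with $\mathbb Ef=0$ and $H_p(f)=1$, and put $A=\|f\|_{L_p(X)}$. Choose $g:\Omega_n\to X^*$ with $\|g\|_{L_q(X^*)}=1$ and $\mathbb E\langle g,f\rangle=A$.

Let $d_u\in\Delta_n$ have independent symmetric coordinates, each nonzero with probability $u$. In terms of Walsh coefficients, define
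$$\phi(u)=\mathbb E\langle g(d_u),f(d_u)\rangle=\sum_Su^{|S|}\langle\hat g(S),\hat f(S)\rangle,\qquad G(u)=\mathbb E\|g(d_u)\|^q .$$
Then $\phi(0)=0$, $\phi(1)=A$ and $G\le1$. With $x$ uniform on $\Omega_n$, the Walsh expansion gives
$$\phi'(u)=\sum_j\mathbb E\langle\partial_jg(d_u),\partial_jf(d_u)\rangle=\sum_j\mathbb E\langle\partial_jg(ux),\partial_jf(x)\rangle.\tag{3}$$

**Lemma 5.** *For $0\le u\le1$ and $0\le w\le\theta\le1$,*
$$G(u)+(1-u)|\phi'(u)|^q\le\tau,\tag{4}$$
$$J(\theta,w)\,|\phi'(w)|^q\le\tau\,G(\theta).\tag{5}$$

*Proof.* The variables $\|v_0+\sum s_jv_j\|$ and $\|s_0v_0+\sum s_jv_j\|$ have the same law. So, by duality, every $X^*$-valued function $\Gamma(s)$ satisfies
$$\|\mathbb E\Gamma\|^q+\sum_j\|\mathbb Es_j\Gamma\|^q\le\tau\,\mathbb E\|\Gamma\|^q .$$
Apply this to $g$ on the completions of $d_u$, and average over $d_u$. Since $\partial_jg$ does not depend on coordinate $j$, we get
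$$G(u)+(1-u)\sum_j\mathbb E\|\partial_jg(d_u)\|^q\le\tau .$$
Jensen's inequality gives $\sum_j\mathbb E\|\partial_jf(d_u)\|^p\le1$. Now (4) follows from (3) and Hölder's inequality.

For (5), put $\mu=\min\{w,1-\theta\}$. Let $(y_j^+,y_j^-)$ be independent pairs, independent of $x$ and $s$, with the following law.

| value | $(1,-1)$ | $(1,0)$ | $(1,1)$ | $(0,0)$ |
|---|---|---|---|---|
| probability | $\theta-w$ | $2\mu$ | $w-\mu$ | $1-\theta-\mu$ |

Let $y_j=y_j^\pm$ according to the sign of $s_j$, and put $a_j=(y_j^+-y_j^-)/2\ge0$. Then
$$\mathbb Ey_j=w,\qquad\mathbb P(y_j\ne0)=\theta,\qquad\mathbb Ea_j^q=J:=J(\theta,w).$$
In particular $xy$ has the law of $d_\theta$. Also $\mathbb E_{s_j}[s_jg(xy)]=x_ja_j\,\partial_jg(xy)$. The second formula in (3) therefore gives
$$J\phi'(w)=\mathbb E\Big\langle g(xy),\sum_js_ja_j^{q-1}D_jf(x)\Big\rangle .$$
By Hölder's inequality and the type inequality, the right side has modulus at most $G(\theta)^{1/q}\,tJ^{1/p}$. This proves (5). ∎

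**Proof of Theorem 2.** Suppose first that $t>1$, and put $y=\phi/A$. Hölder's and Jensen's inequalities give $|y(u)|^q\le G(u)$. By (4),
$$A\,y'(u)\,(\tau-|y(u)|^q)^{-1/q}\le(1-u)^{-1/q}.$$
Integrating over $[0,1]$ gives $A\int_0^1(t^q-y^q)^{-1/q}dy\le p$. The case $t=1$ follows by letting $t\downarrow1$. The integral is strictly larger than $1/t$. ∎

**Proof of the upper bound in Theorem 1.** Put $\chi(u)=t^{-1}(1-u)^{1/q}\phi'(u)$. By (4), $|\chi|\le1-G/(q\tau)$. Hence
$$t^{q-1}(pt-A)=\tau\int_0^1\frac{1-\chi(u)}{(1-u)^{1/q}}\,du\ \ge\ \frac1q\int_0^1\frac{G(u)}{(1-u)^{1/q}}\,du.\tag{6}$$
Suppose that, along a sequence of spaces and functions with $t\to\infty$, the left side stays below some $c<c_p$. Then $\chi\to1$ in $L_1[0,1]$, and almost everywhere along a subsequence.

By (5), $G(\theta)\ge|\chi(w)|^qJ(\theta,w)/(1-w)$ whenever $w\le\theta<1$. Since $J$ is continuous, Lemma 4 gives $\liminf G(\theta)\ge\nu(\theta)$ for every $\theta\in(0,1)$. By Fatou's lemma, the right side of (6) has lower limit at least $c_p$. This is a contradiction. The upper bound follows for $P_p$, and hence for $T_p^E$. ∎

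## 4. The lower bound: parameters and the cube map

Fix $0<\delta<1/2$. We next take $t$ sufficiently large in terms of $p,\delta$. Finally we take $n$ sufficiently large in terms of $p,\delta,t$. From now on:

- $C$ depends only on $p,\delta$, and $C_p$ depends only on $p$.
- $O(\cdot)$ and $o(1)$ refer to $n\to\infty$ with $p,\delta,t$ fixed. They are uniform in all other data.
- The set $[n]$ carries normalized counting measure. This defines $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_r$ on $\mathbb R^n$, and $|B|$ for $B\subseteq[n]$.
- The distance between two vertices is the fraction of coordinates in which they differ.

Put
$$\tau=t^q,\qquad\eta=\tau^{-1/9},\qquad\rho=\frac{\log^3t}t,\qquad\varepsilon=\rho^q\log t=\frac{(\log t)^{3q+1}}\tau,\qquad\bar\nu=\min\{1,\nu+\delta\}.$$
Write $\mathbb E_u$ for expectation over independent signs $y_1,y_2,\dots$ of mean $u$.

**Lemma 6.** *There is an even polynomial $\psi$, nonnegative on $[-1,1]$, with the following properties, where $\chi(u)=(1-u)^{1/q}\psi(u)$.*

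1. *$\chi\le1-\bar\nu/(q\tau)$ on $[0,1]$, and $\chi\le1-2\varepsilon$ on $[1-3\eta,1]$.*
2. *$\int_0^1\psi\ge p-(c_p+5\delta)/\tau$.*
3. *We can write $\psi(u)=\sum_{m\ge1}a_mu^{m-1}+\sum_k\mathbb E_u\Psi_k$. The first sum is finite, and $\sum|a_m|m^{-1/q}\le C\log t$. The second runs over powers of two in $[2,4\tau/\delta]$, and each $\Psi_k:\Omega_k\to\mathbb R$ is permutation invariant with $\|\Psi_k\|_\infty\le Ck^{-1/2}$.*

*Proof.* Let $\omega(u)=(1+|u|)^{-1/q}$. The binomial series gives
$$(1-|u|)^{-1/q}=\sum_{m\text{ odd}}A_mu^{m-1}-\omega(u),\qquad A_1=2,\quad0<A_m\le C_pm^{-1/p}.$$

*The corner at $0$.* Let $K$ be the power of two in $[\tau/\delta,2\tau/\delta)$. Write $\bar y_k=(y_1+\dots+y_k)/k$, and define the even polynomial
$$\omega_K(u)=\mathbb E_u\big[\omega(\bar y_K)+q^{-1}\mathbf 1_{\bar y_K=0}\big]\le3/2 .$$
Since $K$ is even, symmetrization gives
$$\mathbb E_u\big[|\bar y_K|-\mathbf 1_{\bar y_K=0}\big]=\mathbb E_u\big[y_1\operatorname{sign}(y_2+\dots+y_K)\big]\le|u| .$$
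The function $\omega(u)+|u|/q$ is convex. So Jensen's inequality and the last display give $\omega_K\ge\omega$.

If $u$ is uniform on $[-1,1]$, then $\bar y_K$ is uniform on its $K+1$ values. Comparing a Riemann sum of the $q^{-1}$-Lipschitz function $\omega$ with its integral gives
$$\int_0^1(\omega_K-\omega)\le\frac3{q(K+1)}\le\frac{2\delta}\tau .$$

Next,
$$\omega_K(u)=2^{-1/q}+\sum_{k=2,4,8,\dots,K}\mathbb E_u\big[\omega(\bar y_k)-\omega(\bar y_{k/2})\big]+q^{-1}\mathbb E_u\mathbf 1_{\bar y_K=0}.\tag{7}$$
Symmetrize the $k$-th bracket over $y_1,\dots,y_k$. Given $\bar y_k$, the variable $\bar y_{k/2}$ has mean $\bar y_k$ and variance at most $2/k$. So the symmetrization is bounded by $Ck^{-1/2}$.

Symmetrize $\mathbf 1_{\bar y_K=0}$ over $2K$ variables. At a point with coordinate sum $2j$ the result is
$$\binom K{K/2}\binom K{K/2+j}\Big/\binom{2K}{K+j}.$$
This is nonincreasing in $|j|$, and is at most $CK^{-1/2}$ at $j=0$. Thus (7) is a decomposition of the kind required in part 3.

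*The singularities at $\pm1$.* Let $D=c/\eta$, with $c=c(p)>0$ so small that $\sum_{m\le D}A_m\le\frac12(3\eta)^{-1/q}$. Summing over odd $m$, put
$$\psi_0(u)=\sum_{m\le D}A_mu^{m-1}+(1-4\varepsilon)\sum_{D<m\le\tau^3}A_mu^{m-1}-\omega_K(u).$$
Then $\frac12\le\psi_0(u)\le(1-|u|)^{-1/q}$. For $1-3\eta\le u<1$ we have $\sum_{m>D}A_mu^{m-1}\ge\frac12(1-u)^{-1/q}$, and therefore $\psi_0(u)\le(1-2\varepsilon)(1-u)^{-1/q}$. Also
$$\int_0^1\psi_0\ge p-2\delta/\tau-C_p\varepsilon\eta^{1/p}-C_p\tau^{-3/p}\ge p-3\delta/\tau .$$

*The correction.* The function $R(u)=(1-\bar\nu(|u|))(1-|u|)^{-1/q}$ is continuous and vanishes near $\pm1$. Choose an even polynomial $P$, independent of $t$, with $R-\delta\le P\le R$ on $[-1,1]$. Set
$$\psi=\Big(1-\frac1{q\tau}\Big)\psi_0+\frac P{q\tau}.$$
Nonnegativity and parts 1 and 3 follow from the bounds above. For part 2, note that $\int_0^1P\ge p-qc_p-(p+1)\delta$ and $(p+1)/q\le2$. ∎

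Let $\Phi(u)=\int_0^u\psi$, and define $F:\Omega_n\to\mathbb R^{\Omega_n}$ by
$$F(x)(z)=n^{1/p}\,\Phi(\langle x,z\rangle).$$
Call the vectors $D_jF(x)$ *edges*. They form a symmetric set $\mathsf E$, and each has sup norm $O(n^{-1/q})$. Let $V$ be their span. Every $v\in V$ is an odd function on $\Omega_n$. Since $F(-x)=-F(x)$, summing along a path shows that $F(x)\in V$.

On $V$ define
$$|v|_*=\max_{d\in\Delta_n}\frac{|v(d)|}{\bar\nu(|d|)^{1/q}},\qquad\text{so that}\qquad\|v\|_\infty\le|v|_*\le\delta^{-1/q}\|v\|_\infty .$$
The unit ball of our space will be the convex hull of $\mathsf E$ and the set $\{v:t|v|_*\le1,\ \|v\|_W\le1\}$, where $W$ is constructed next.

## 5. An auxiliary norm

**Lemma 7.** *There is a norm $\|\cdot\|_W$ on $V$ with the following properties. Let $S'=\sum s_\ell v_\ell$, where $v_\ell\in V$ and $\sum\|v_\ell\|_W^p\le\beta^p$.*

* **(W1)** $\|S'\|_{L_p(W)}\le t\beta/8$.
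* **(W2)** *For edges $e_\ell$ and scalars $b_\ell$, we have $\|\sum s_\ell b_\ell e_\ell\|_{L_p(W)}\le(t/\log t)\|b\|_{\ell_p}$.*
* **(W3)** $\big\||S'|_*\big\|_p\le\rho\beta$.
* **(W4)** *If $|d|\le1-\eta$ and $\zeta$ is a random completion of $d$, independent of $s$, then*
$$\Big\|\max_{z:\ \operatorname{dist}(z,\zeta)\le\eta^3}|S'(z)-S'(d)|\Big\|_p\le\delta\beta/t .$$

*Proof.* **Building blocks.** Each nonzero term $i$ in Lemma 6(3) is assigned an integer $m$, a function $\Theta_i$ on $\Omega_m$, numbers $T_i,B_i$, and a normed space $Y_i$ of maps $f:[n]^m\to\mathbb R^{\Omega_m}$. All measures are uniform probabilities.

* *The term $a_mu^{m-1}$.* Let $\Theta_i(y)=(a_m/m)y_1\cdots y_m$, $T_i=1$ and $B_i=|a_m|$. Let $Y_i=L_p([n]^m)$, where a scalar $a$ is identified with the function $ay_1\cdots y_m$.
* *The term $\mathbb E_u\Psi_k$.* Let $m=k+1$, $T_i=2k^{1/q}$ and $B_i=\|\Psi_k\|_\infty$. Expand $\Psi_k=\sum_l\alpha_l\sigma_l$ in elementary symmetric polynomials, and let $\Theta_i=m^{-1}\sum_l\alpha_l\sigma_{l+1}$ in $m$ variables. Each partial derivative of $\Theta_i$ is $\Psi_k/m$ in the remaining variables. Let $Y_i=L_p([n]^m;L_r(\Omega_m))$, where $r=\min\{k,(t/16)^q\}$.

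In both cases the partial derivatives of $\Theta_i$ are bounded by $B_i/m$, and $T_p^R(Y_i)\le\min\{T_i,t/8\}$ by (2). Also $\Phi(u)=\sum_i\mathbb E_u\Theta_i$, since the derivatives agree and both sides vanish at $0$.

Write $[f]=(\mathbb E_I\|f(I)\|_\infty^p)^{1/p}$, with $I$ uniform on $[n]^m$. In the second case $\|\cdot\|_\infty\le2^{m/r}\|\cdot\|_{L_r}$ and $m/r\le C$. So in both cases
$$\|f\|_{Y_i}\le[f]\le C\|f\|_{Y_i}.$$

Put $z_I=(z_{I_1},\dots,z_{I_m})$ and define
$$Q_if(z)=\mathbb E_If(I)(z_I),\qquad F_i(x)(I)(y)=n^{1/p}\Theta_i(x_Iy).$$
Then $\|Q_if\|_\infty\le[f]$ and $F_i(x)\in Y_i$. The coordinates of $x_Iz_I$ are independent signs of mean $\langle x,z\rangle$, so $F(x)=\sum_iQ_iF_i(x)$.

Let $N_j$ count the occurrences of $j$ in $I$. For $n\ge m$ we have $\mathbb EN_j^p\le\mathbb EN_j^2\le2m/n$. Hence
$$\|D_jF_i(x)\|_{Y_i}\le n^{1/p}(B_i/m)\|N_j\|_p\le E_i:=2B_im^{-1/q}.$$
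Put $\gamma_i=T_i^2E_i$ and $\Gamma=\sum_i\gamma_i$. A block of the second kind has $\gamma_i\le Ck^{1/q-1/2}\le C$. Thus Lemma 6(3) gives $\Gamma\le C\log t$.

**The norm.** Set
$$\lambda_i=\frac t{\log t}\cdot\frac{(\gamma_i/\Gamma)^{1/p}}{T_iE_i},\qquad\|v\|_W=\min\Big\{\Big(\sum_i\lambda_i^p\|f_i\|_{Y_i}^p\Big)^{1/p}:v=\sum_iQ_if_i\Big\}.$$
The weights satisfy
$$\Big(\sum_i(\lambda_iT_iE_i)^p\Big)^{1/p}=\frac t{\log t},\qquad\Big(\sum_i(T_i/\lambda_i)^q\Big)^{1/q}=\frac{\Gamma\log t}t.\tag{8}$$
Property (W1) holds because $W$ is a subspace of a quotient of an $\ell_p$-sum of the $Y_i$. Property (W2) follows from the first identity in (8), by lifting $D_jF(x)$ to $(D_jF_i(x))_i$.

Choose optimal representations $v_\ell=\sum_iQ_if_{\ell,i}$. Put $f_i=\sum_\ell s_\ell f_{\ell,i}$ and $\beta_i=(\sum_\ell\|f_{\ell,i}\|_{Y_i}^p)^{1/p}$. Then $S'=\sum_iQ_if_i$. The type inequality in $Y_i$, Hölder's inequality and (8) give
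$$\big\|[f_i]\big\|_p\le CT_i\beta_i,\qquad\sum_iT_i\beta_i\le C\beta\,\frac{\log^2t}t.\tag{9}$$
This proves (W3).

**Proof of (W4).** By (9), it suffices to prove for each block that
$$\Big\|\max_{\operatorname{dist}(z,\zeta)\le\eta^3}|Q_if_i(z)-Q_if_i(d)|\Big\|_p\le C\eta^{1/q}T_i\beta_i.\tag{10}$$
Drop the index $i$. For fixed $f$, Hölder's inequality gives
$$\|D_jQf\|_\infty^p\le(m/n)^{p/q}\,\mathbb E_I\big[\|f(I)\|_\infty^p\mathbf 1_{j\in I}\big].$$
By the scalar $L_2$ Poincaré inequality on the cube of completions,
$$\|Qf(\zeta)-Qf(d)\|_{L_p(\zeta)}\le\Big(\sum_j\|D_jQf\|_\infty^p\Big)^{1/p}\le mn^{-1/q}[f].$$
So in (10) we may use $Qf(\zeta)$ in place of $Qf(d)$. There are three cases.

*First kind, $m\le\eta^{-2}$.* We have $\mathbb P_I(z_I\ne\zeta_I)\le m\eta^3\le\eta$. Hence $|Qf(z)-Qf(\zeta)|\le2\eta^{1/q}[f]$, and (9) gives (10).

*First kind, $m>\eta^{-2}$.* Let $z(\zeta)$ be any choice of a vertex within distance $\eta^3$ of $\zeta$. Define a linear operator by $Uf(\zeta)=Qf(z(\zeta))$. Its norm from $L_1$ to $L_1$ is at most one. The kernel of $UU^*$ is $\langle z(\zeta),z(\zeta')\rangle^m$.

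For independent completions, $\langle\zeta,\zeta'\rangle$ has mean $|d|$ and variance at most $1/n$. Also $|\langle z(\zeta),z(\zeta')\rangle-\langle\zeta,\zeta'\rangle|\le4\eta^3$. So the Hilbert–Schmidt norm of $UU^*$ is at most $(1-\eta/2)^m+o(1)$. By the Riesz–Thorin theorem,
$$\|U\|_{L_p\to L_p}\le(1-\eta/2)^{m/q}+o(1)\le\eta .$$
For each fixed $f$, apply this to a maximizing choice $z(\zeta)$ and to $z(\zeta)=\zeta$. Together with (9), this gives (10).

*Second kind.* By Markov's inequality, $z_I$ and $\zeta_I$ differ in more than $\eta^2m$ places with probability at most $\eta$. Therefore
$$|Qf(z)-Qf(\zeta)|\le2\eta^{1/q}[f]+\mathbb E_I\max_{\operatorname{dist}(y,\zeta_I)\le\eta^2}|f(I)(y)-f(I)(\zeta_I)| .$$
The maximum runs over $N\le(e/\eta^2)^{\eta^2m}\le e^{\eta m}$ points, and it vanishes if $N=1$. Apply (2) in $\ell_\infty^N$ for fixed $I$ and $\zeta$. It shows that the last term has $L_p$-norm at most $C(\eta m)^{1/q}\beta_i$. This gives (10). ∎

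## 6. Random sums of edges

Consider a finite sum
$$S=\sum_\ell s_\ell b_\ell\,D_{j_\ell}F(h_\ell),\qquad h_\ell\in\Omega_n,\quad b_\ell>0,\quad\sum_\ell b_\ell^p=1 .$$
Regard $\pi_\ell=b_\ell^p$ as a probability measure on the indices. Part (a) below, restricted to vertices, is essentially the radial gradient estimate of [3]. Part (b) is the rigidity statement.

**Lemma 8.** *There is a random vector $\xi=\xi(s)\in\Delta_n$, with independent symmetric coordinates, for which the following holds. Put $\theta=1-\mathbb E|\xi|$ and $d_\ell=h_\ell\mathbf 1_{\{\xi=0\}}$. On an event $\mathcal G$ of probability $1-o(1)$, we have $\big|1-|\xi|-\theta\big|\le n^{-1/4}$ and:*

**(a)** *$|S(d)|\le\nu(|d|)^{1/q}+o(1)$ for all $d\in\Delta_n$.*

**(b)** *If $z\in\Omega_n$ and $|S(z)|\ge1-\varepsilon$, then*
$$\theta\le1-2\eta,\qquad|S(z)|\le\chi_*:=1-\frac{\bar\nu(\theta)-\delta}{q\tau}.$$
*Moreover, for a set of indices $\ell$ of $\pi$-measure at least $1-\delta$, the vertex $z$ is within distance $\eta^3$ of one of the four vertices $\pm d_\ell\pm\xi$.*

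*Proof.* Replace $s_\ell$ by $s_\ell h_{\ell,j_\ell}$, which does not change the law of the signs. Put $M=\log\log n$.

Call $j\in[n]$ *light* if $\pi^{(j)}:=\sum_{\ell:j_\ell=j}\pi_\ell\le M^p/n$. For a scalar family $c=(c_\ell)$ define $Z(c)\in\mathbb R^n$ by
$$Z_j(c)=n^{1/p}\sum_{\ell:\,j_\ell=j}s_\ell b_\ell c_\ell\quad\text{if $j$ is light},\qquad Z_j(c)=0\quad\text{otherwise}.$$
Put $c(d)=(\psi(\langle h_\ell,d\rangle))_\ell$. Let $\xi_j=\operatorname{sign}Z_j(\mathbf 1)$ if $|Z_j(\mathbf 1)|>1/2$, and let $\xi_j=0$ otherwise. These coordinates are independent and symmetric. The assertion about $|\xi|$ follows from Chebyshev's inequality.

**Step 1: linearization.** The map $d\mapsto(\langle h_\ell,d\rangle)_\ell$ from $L_2([n])$ to $L_2(\pi)$ has Hilbert–Schmidt norm one. So at most $M^2$ of its singular values exceed $1/M$. Take a $1/M$-net in the projection of $\Delta_n$ onto the corresponding singular directions. This gives a set $\mathcal D\subseteq\Delta_n$ of cardinality at most $(1+2M)^{M^2}=n^{o(1)}$, and a map $d\mapsto\bar d\in\mathcal D$, such that
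$$\|c(d)-c(\bar d)\|_{L_2(\pi)}=O(1/M).\tag{11}$$
We claim that, with probability $1-o(1)$,
$$\max_{d\in\Delta_n}\big|S(d)-\langle d,Z(c(\bar d))\rangle\big|=o(1).\tag{12}$$

At a vertex $z$, the value $D_jF(h)(z)$ is $n^{-1/q}h_jz_j$ times the mean of $\psi$ over the interval of radius $1/n$ about $n^{-1}\sum_{i\ne j}h_iz_i$. Averaging over completions gives
$$D_jF(h)(d)=n^{-1/q}h_jd_j\big(\psi(\langle h,d\rangle)+O(n^{-1/2})\big).\tag{13}$$

First discard the indices with $\pi_\ell>M^p/n$. They satisfy $n^{-1/q}\sum b_\ell\le M^{1-p}$, so this changes $S(d)$ by $O(M^{1-p})$. The remaining indices satisfy
$$(n^{-1/q}b_\ell)^2\le M^{2-p}\pi_\ell/n.\tag{14}$$

Next replace the last factor in (13) by $c(\bar d)_\ell$. By (11) and (14), the error at each $d$ is a Rademacher sum of variance $O(M^{-p}/n)$. Its maximum over the $3^n$ points $d$ has mean $O(M^{-p/2})$.

Finally discard the remaining indices for which $j_\ell$ is not light. The error is at most
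$$n^{-1/q}\sum_{j\text{ not light}}\Big|\sum_{\text{remaining }\ell:\ j_\ell=j}s_\ell b_\ell\,c(\bar d)_\ell\Big| .$$
Its mean is $O\big(n^{-1/q}\sum_{j\text{ not light}}(\pi^{(j)})^{1/p}\big)=O(M^{1-p})$. By (1), (14) and a union bound, it is $o(1)$ for all $\bar d\in\mathcal D$ with probability $1-o(1)$. This proves (12).

**Step 2: two laws of large numbers.** Fix $c$ with $\|c\|_\infty=O(1)$. The $Z_j(c)$ are independent Rademacher sums of variance $O(M^2)$. The variable $\|Z(c)\|_p^p$ has mean at most $\|c\|_{L_p(\pi)}^p$ and variance $O(M^{2p}/n)$. Hence, with probability $1-o(1)$,
$$\|Z(c)\|_p\le\|c\|_{L_p(\pi)}+o(1)\quad\text{for all }c=a\,c(\bar d)-a'\mathbf 1,\quad\bar d\in\mathcal D,\quad a,a'\in[0,1].\tag{15}$$
Here we use Chebyshev's inequality for $a,a'$ in a grid of mesh at most $1/M$ containing $0$ and $1$, and then the linearity of $Z$.

Now fix $\ell$ and $\bar d$, and let $Y=h_\ell Z(c(\bar d))$. Monotone matching on the line gives
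$$\min_\sigma\|Y+Y\circ\sigma\|_1=\int_{\mathbb R}\Big|\frac1n\sum_j\big(\mathbf 1_{Y_j>r}-\mathbf 1_{-Y_j>r}\big)\Big|\,dr,$$
where $\sigma$ ranges over permutations of $[n]$. The summands are independent and centered, and they vanish unless $|Y_j|\ge|r|$. By (1), the expectation of the integral is $O(M/\sqrt n)$.

Call $\ell$ *regular* if this minimum is at most $n^{-1/4}$ for every $\bar d\in\mathcal D$. By Markov's inequality, with probability $1-o(1)$ the regular indices have $\pi$-measure $1-o(1)$.

Let $\mathcal G$ be the intersection of all the events above. The rest of the proof is deterministic on $\mathcal G$.

**Step 3: proof of (a).** Fix $d$. Write $Z=Z(c(\bar d))$ and $w_\ell=|\langle h_\ell,d\rangle|\le|d|$.

For a regular $\ell$, choose $h=\pm h_\ell$ with $\langle h,d\rangle=w_\ell$. Put $y=hd$ and $Y=hZ$. Let $\sigma$ be the permutation from Step 2, and put $g=(y-y\circ\sigma)/2$. Since $\langle y,Y\rangle=\langle y\circ\sigma,Y\circ\sigma\rangle=-\langle y\circ\sigma,Y\rangle+o(1)$, (12) gives
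$$S(d)=\langle g,Y\rangle+o(1).\tag{16}$$

The vector $y$ takes the values $-1,0,1$ with frequencies $(|d|-w_\ell)/2$, $1-|d|$ and $(|d|+w_\ell)/2$. For $r,r'\in\{-1,0,1\}$ we have $|(r-r')/2|^q\le\varphi(r)+\varphi(r')$ for either choice
$$(\varphi(-1),\varphi(0),\varphi(1))=(1,\,2^{-q},\,0)\quad\text{or}\quad(1-2^{-q},\,0,\,2^{-q}).$$
Averaging, and taking the better of the two bounds, gives $\|g\|_q^q\le J(|d|,w_\ell)$.

Let $w$ be the value of $w_\ell$ at a regular index maximizing $\psi(w_\ell)$. By (11) and (15),
$$\|Z\|_p\le\|c(d)\|_{L_p(\pi)}+o(1)\le\psi(w)+o(1).$$
Apply Hölder's inequality in (16) at that index, and then Lemma 4:
$$|S(d)|\le\|c(d)\|_{L_p(\pi)}\,J(|d|,w)^{1/q}+o(1)\le\chi(w)\,\nu(|d|)^{1/q}+o(1).\tag{17}$$
Since $\chi\le1$, this proves (a).

**Step 4: proof of (b).** Keep the notation of Step 3, with $d=z$. Since $S$ is odd, we may assume $S(z)\ge1-\varepsilon$. By (17) and Lemma 6(1), $w<1-3\eta$.

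Put $a=(1-w)^{1/q}$ and $u_\ell=a\psi(w_\ell)$. Then $0\le u_\ell\le1$ for regular $\ell$. Since $J(1,w)=1-w$, (17) gives
$$\sum_{\ell\text{ regular}}\pi_\ell(1-u_\ell^p)\le2\varepsilon+o(1).\tag{18}$$
On $[0,1]$ we have $(1-u)^p\le1-u\le1-u^p$. So (11), (15) and (18) imply
$$\|aZ\|_p\le1+\varepsilon,\qquad\|aZ-Z(\mathbf 1)\|_p\le(3\varepsilon)^{1/p}\le\sqrt{3\varepsilon}.\tag{19}$$

By (18), the regular indices with $u_\ell\ge1-4\varepsilon/\delta$ have $\pi$-measure at least $1-\delta$. Fix any such index, with its $h,y,Y,\sigma,g$. Since $\chi(w_\ell)\le1$, we have $(1-w_\ell)^{1/q}\le(1+C\varepsilon)a$.

Now $y$ is a sign vector, so $g=y\mathbf 1_B$ with $B=\{y\ne y\circ\sigma\}$. As $g$ has mean zero, exactly half of $B$ lies in $\{y=-1\}$. Thus
$$|\{y=-1\}\setminus B|=\tfrac12(1-w_\ell-|B|)\ge0.\tag{20}$$
By (16) and (19),
$$(1-2\varepsilon)a\le\langle g,aY\rangle\le(1+\varepsilon)|B|^{1/q}\le(1+\varepsilon)(1-w_\ell)^{1/q}\le(1+C\varepsilon)a.\tag{21}$$
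Hence $|B|$, $1-w_\ell$ and $1-w$ differ by at most $C\varepsilon$. By (20), $z=h$ off $B$, apart from a set of measure at most $C\varepsilon$.

The functional $|B|^{-1/q}g$ has norm one on $L_p([n])$. It equals $1$ at the unit vector $|B|^{-1/p}g$. By (21) it is at least $1-C\varepsilon$ at $aY$, which has norm at most $1+\varepsilon$. The uniform convexity inequality [2]
$$\Big\|\frac{v+v'}2\Big\|_p^2+(p-1)\Big\|\frac{v-v'}2\Big\|_p^2\le\frac{\|v\|_p^2+\|v'\|_p^2}2$$
therefore gives $\|aY-|B|^{-1/p}g\|_p\le C\sqrt\varepsilon$. Multiply by $h$ and use (19):
$$\big\|Z(\mathbf 1)-|B|^{-1/p}z\mathbf 1_B\big\|_p\le C\sqrt\varepsilon .$$
Wherever $\xi\ne z\mathbf 1_B$, the vector inside this norm has modulus at least $1/2$. So $\xi=z\mathbf 1_B$ outside a set of measure at most $C\varepsilon^{p/2}\le C\sqrt\varepsilon$. It follows that
$$\operatorname{dist}\big(z,\ \xi+h\mathbf 1_{\{\xi=0\}}\big)\le C\sqrt\varepsilon\le\eta^3,\qquad|w-\theta|\le C\sqrt\varepsilon .$$
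In particular $\theta\le1-2\eta$. Finally, $\bar\nu(w)\ge\bar\nu(\theta)-\delta/2$ by uniform continuity. So (17) and Lemma 6(1) give $S(z)\le\chi_*$. ∎

## 7. The extremal space

Let $X$ be $V$ with unit ball $\operatorname{conv}(\mathsf E\cup\mathsf B)$, where
$$\mathsf B=\{v\in V:\ t|v|_*\le1,\ \|v\|_W\le1\}.$$
Every element of $\mathsf E\cup\mathsf B$ has sup norm at most $1/t$ when $n$ is large. Hence $\|v\|_X\ge t\|v\|_\infty$. For all $x$ and $j$ we get
$$\|D_jF(x)\|_X\le1,\qquad\Big\|\frac{F(x)-F(-x)}2\Big\|_X\ge tF(x)(x)=tn^{1/p}\Phi(1).$$
By Lemma 6(2),
$$T_p^E(X)\ge pt-(c_p+5\delta)t^{1-q}.\tag{22}$$

**Proposition 9.** $T_p^R(X)\le t+C_p\delta\,t^{1-q}$.

*Proof.* By convexity in each vector separately, it suffices to test the type inequality on multiples of elements of $\mathsf E\cup\mathsf B$. So we must bound $\|v\|_{L_p(X)}$ for
$$v=\alpha S+S',\qquad S'=\sum_ks_k'v_k,\qquad\alpha^p+\beta^p=1 .$$
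Here $S$ is as in Lemma 8, the signs $s'$ are independent of $s$, and $\sum_k\max\{t|v_k|_*,\|v_k\|_W\}^p\le\beta^p$. The definition of $X$ gives
$$\|v\|_X\le\max\{t|v|_*,\|v\|_W\}\le t\max\{|v|_*,\tfrac12\}+(\|v\|_W-t/2)_+ .$$

By (W1) and (W2), $\mathbb E\|v\|_W\le t/4$. By (W2) applied to single edges, the $W$-norms of the summands of $v$ have $\ell_2$-norm at most $t/\log t$. Thus (1) gives
$$\|(\|v\|_W-t/2)_+\|_p\le Ct\,e^{-(\log t)^2/C}\le\delta t^{1-q}.$$
It also bounds the fourth moment of $\|v\|_W$ independently of $n$. Since $|v|_*\le\rho\|v\|_W$ by (W3), the complement of $\mathcal G$ contributes $o(1)$. It remains to prove
$$\big\|\mathbf 1_{\mathcal G}\max\{|v|_*,\tfrac12\}\big\|_p\le1+C_p\delta/\tau.\tag{23}$$

In the maximum defining $|\cdot|_*$, the points with $\bar\nu(|d|)=1$ may be restricted to vertices. If $\bar\nu(|d|)<1$, then $\nu(|d|)/\bar\nu(|d|)\le1-\delta$. For such $d$, Lemma 8(a) gives $|S(d)|\le(1-\varepsilon)\bar\nu(|d|)^{1/q}$ on $\mathcal G$. Put
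$$\Lambda=\max\{|S'(z)|:z\in\Omega_n,\ |S(z)|\ge1-\varepsilon\},$$
with $\Lambda=0$ if the set is empty. On $\mathcal G$, Lemma 8(b) now gives
$$|S|_*\le1,\qquad|v|_*\le\max\{\alpha(1-\varepsilon)+|S'|_*,\ \alpha\chi_*+\Lambda\}.\tag{24}$$

*Case 1: $\beta^{p-1}\ge p\rho$.* We have $\alpha\le1-\beta^p/p$. By (24) and (W3), the left side of (23) is at most
$$\max\{1-\beta^p/p,\tfrac12\}+\rho\beta\le1 .$$

*Case 2: $\beta^{p-1}<p\rho$.* Now $\alpha\chi_*\ge1/2$ and $\chi_*\ge1-1/\tau\ge1-\varepsilon/2$. So on $\mathcal G$, (24) gives
$$\max\{|v|_*,\tfrac12\}\le\alpha\chi_*+\Lambda+(|S'|_*-\varepsilon/4)_+.\tag{25}$$

By (W3), $\mathbb E|S'|_*\le\rho\beta\le C_p\rho^q\le\varepsilon/8$. Also $(\sum|v_k|_*^2)^{1/2}\le\beta/t\le\varepsilon/\log^3t$. Hence (1) gives
$$\big\|(|S'|_*-\varepsilon/4)_+\big\|_p\le\delta\beta/t.\tag{26}$$

We next estimate $\Lambda$. If $\theta>1-2\eta$, then $\Lambda=0$ on $\mathcal G$. Suppose that $\theta\le1-2\eta$. Let $\Lambda_\ell$ be the maximum of $|S'|$ over the vertices within distance $\eta^3$ of $d_\ell+\xi$ or $d_\ell-\xi$. Since $S'$ is odd, Lemma 8(b) gives
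$$\Lambda\le(1-\delta)^{-1}\sum_\ell\pi_\ell\Lambda_\ell\qquad\text{on }\mathcal G .$$

Condition on the support of $\xi$. Only supports with $\big|1-|\xi|-\theta\big|\le n^{-1/4}$ occur on $\mathcal G$. Given such a support, $d_\ell$ is fixed and $|d_\ell|=\theta+o(1)\le1-\eta$. Each of $d_\ell\pm\xi$ is then a random completion of $d_\ell$, independent of $s'$. The definition of $|\cdot|_*$ gives
$$\|S'(d_\ell)\|_{L_p(s')}\le\Big(\sum_k|v_k(d_\ell)|^p\Big)^{1/p}\le\bar\nu(|d_\ell|)^{1/q}\beta/t .$$
Two applications of (W4) yield
$$\|\mathbf 1_{\mathcal G}\Lambda_\ell\|_p\le\big(\bar\nu(\theta)^{1/q}+3\delta\big)\beta/t .$$

Combine this with (25) and (26), and use $\delta<1/2$. For every value of $\theta$, the left side of (23) is at most
$$\alpha\chi_*+\beta\,\frac{\bar\nu(\theta)^{1/q}+9\delta}t\ \le\ \Big(\chi_*^q+\frac{(\bar\nu(\theta)^{1/q}+9\delta)^q}\tau\Big)^{1/q},$$
by Hölder's inequality. Finally,
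$$\chi_*^q\le1-\frac{\bar\nu(\theta)-\delta}\tau+\frac{C_p}{\tau^2},\qquad\big(\bar\nu(\theta)^{1/q}+9\delta\big)^q\le\bar\nu(\theta)+C_p\delta .$$
The two terms $\bar\nu(\theta)/\tau$ cancel, and (23) follows. ∎

**Proof of the lower bound in Theorem 1.** Put $t'=t+C_p\delta t^{1-q}$, with the constant from Proposition 9. This takes all sufficiently large values, and $t'/t\to1$. By (22) and Proposition 9, the finite-dimensional real space $X$ satisfies
$$T_p^R(X)\le t',\qquad T_p^E(X)\ge pt'-\big(c_p+(5+pC_p)\delta\big)t^{1-q}.$$
Letting $t\to\infty$ and then $\delta\downarrow0$ proves the lower bound over $\mathbb R$.

For complex scalars, follow [3] and give $X+iX$ the norm
$$\|z\|^p=\int_0^{2\pi}\|\operatorname{Re}(e^{i\vartheta}z)\|_X^p\,d\vartheta\Big/\int_0^{2\pi}|\cos\vartheta|^p\,d\vartheta .$$
This complex space contains $X$ isometrically, so its Enflo constant is at least $T_p^E(X)$. Integrating the type inequality of $X$ shows that its Rademacher constant is at most $T_p^R(X)$.

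Since $T_p^E\le P_p$, the lower bound also holds for $P_p$. Together with Section 3, this proves the asymptotic formula. For $p=2$, substituting $y=\sqrt{1-\theta}$ gives
$$c_2=\int_0^1(1-y^2)\,dy+\int_0^{1/\sqrt2}\frac{y^2(1-2y^2)}{2(1-y^2)}\,dy=\frac{2+\sqrt2}3-\frac{\log(1+\sqrt2)}2 .\qquad∎$$
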